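\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MS}{E_{\rm MS}}
\newcommand{\EF}{E_{\rm eff}}

\begin{document}

\title{A FINITE ZERO-POINT ANOMALY IN CASIMIR ENERGY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\sl We compare the mode summation and the one-loop effective action
definitions of the Casimir energy for scalar fields in a stationary cavity,
in any dimension, allowing for curved walls, rotation and gauge potentials.
We prove that their scale dependence is the same, and we find their finite
difference exactly. It is a local term that depends on the Killing vector,
and in general no covariant counterterm removes it. For a Dirichlet ball of
radius $R$ in flat space-time, summing the modes in a frame of angular
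velocity $\Omega$ gives the spurious energy
$4\Omega^2R/(945\pi)+O(\Omega^4)$.}
\end{abstract}

\newpage

Casimir \cite{Casimir} obtained the force between two conducting plates by
adding the zero-point energies of the cavity modes. A vacuum energy can also
be defined without reference to modes, as the one-loop Euclidean effective
action per unit time \cite{Hawking}. Both expressions diverge, and they are
regulated in different variables. Mode summation (MS) damps the frequency,
which refers to a chosen time. The effective action damps the eigenvalues of
the covariant wave operator. One must therefore ask whether the two energies
depend in the same way on the renormalization scale $\mu$, and whether their
finite parts agree.

Myers \cite{Myers} suggested that MS may miss a scale dependent term, a
``zero-point anomaly''. De Albuquerque \cite{Alb} showed that it does not
for a massive scalar field between parallel Dirichlet plates. On any
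ultrastatic space-time the two energies differ only by a rescaling of $\mu$,
as found by Blau, Visser and Wipf \cite{BVW}; see \cite{CVZ} for other
regulators. Static metrics are reduced to this case by a conformal
transformation, at the price of a known anomaly term \cite{Dowker}. A
constant electrostatic potential produces a finite term related to the
multiplicative anomaly \cite{Mult}. In all these problems the frequencies
follow from the eigenvalues of one spatial operator.

With rotation or an electric field the eigenvalue problem is quadratic in
the frequency, and less is known. Fursaev \cite{Fur1,Fur2} derived its
spectral asymptotics and found that the logarithmic coefficient is the
covariant one, by arguments which he does not present as rigorous. Fursaev
and Zelnikov \cite{FZ} related the Euclidean action to the canonical free
energy under two analyticity assumptions. They also argued formally that,
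once the conformal factor is removed, its vacuum part agrees with the usual
vacuum energy. For space-times without walls, Strohmaier and Zelditch
\cite{SZ} proved that the $\zeta$ function of the frequencies is meromorphic
with local residues, and computed the first two non-zero coefficients. To our
knowledge the finite part of the mode sum has not been compared exactly with
the effective action on such backgrounds.

The aim of this paper is to make that comparison for every smooth, stable,
stationary cavity. We prove that the scale dependence agrees, and we obtain
the finite difference in closed form, eqs.~(\ref{main}) and (\ref{Delta}).
The result holds also for a wide class of frequency cutoffs, and the same
argument gives the thermal relation of \cite{FZ} without analyticity
assumptions. The difference is then evaluated for $D\le4$, wall terms
included. It does not vanish under rotation, even when the conformal factor is
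trivial. The mechanism, a local term left by interchanging two regularized
limits, is the one used by Lesch and Vertman \cite{LV} for sums of
determinants.

Consider the space-time $\mathbb{R}\times\Sigma$, where $\Sigma$ is compact,
of dimension $d=D-1\ge1$, with a smooth and possibly empty boundary. The
metric is
\begin{equation}\label{metric}
ds^2=-N^2(dt+a_i\,dx^i)^2+h_{ij}\,dx^idx^j ,\qquad
N>0,\quad W\equiv N^{-2}-|a|^2>0 .
\end{equation}
The inequalities say that $\partial_t$ is timelike and that the slices are
spacelike. Let $\phi$ be a multiplet of real scalar fields, coupled to an
orthogonal gauge field, with wave operator $\cL=-\nabla^\mu\nabla_\mu+V$. On
each component of the wall we impose either $\phi=0$ or
$(n\cdot\nabla+S)\phi=0$. The matrices $V$ and $S$ are symmetric, and all
backgrounds are smooth and independent of $t$.\footnote{A charged field is a
doublet. The one-loop $\lambda\phi^4/4!$ theory has
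$V=m^2+\lambda\bar\phi^2/2$. We choose $t$ so that $n\cdot a=0$ on the wall,
which can be arranged by a shift $t\to t+f(x)$ in a thin collar. Below, $c$
and $C$ are positive constants that may change from line to line.} Then
$\cL\,e^{\xi t}\varphi=e^{\xi t}L(\xi)\varphi$, with
\begin{equation}\label{pencil}
\begin{split}
L(\xi)&=N^{-2}(\xi+\Phi)^2-N^{-1}(\nabla-\xi a)\cdot N(\nabla-\xi a)+V\\
&\equiv L_0+\xi G+\xi^2W ,
\end{split}
\end{equation}
where the antisymmetric matrix $\Phi$ is the time component of the gauge
field. In $L^2(\Sigma,N\sqrt h)$ the operator $L_0$ is self-adjoint, and $G$
is antisymmetric and of first order. Our stability assumption is $L_0>0$.
Nothing is required to commute.

The modes are the eigenvectors of the generator of time evolution,
\[
{\cal H}(\varphi_1,\varphi_2)=
\bigl(\varphi_2,\,-W^{-1}(L_0\varphi_1+G\varphi_2)\bigr),
\]
which is antisymmetric for the energy norm
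$(\varphi_1,L_0\varphi_1)+(\varphi_2,W\varphi_2)$. For real $\xi$ the
Hermitian part of $L(\xi)$ is $L_0+\xi^2W>0$, so $L(\xi)$ is invertible. The
equation $(\xi-{\cal H})(\varphi_1,\varphi_2)=(f_1,f_2)$ is solved by
\begin{equation}\label{res}
\varphi_1=L(\xi)^{-1}\bigl[(\xi W+G)f_1+Wf_2\bigr],\qquad
\varphi_2=\xi\varphi_1-f_1 .
\end{equation}
Hence ${\cal H}$ is skew-adjoint and invertible, and its resolvent gains one
derivative. Its eigenvalues are pairs $\pm i\omega_n$, $\omega_n>0$, and
Weyl's law for $L_0$ gives $\sum\omega_n^{-k}<\infty$ for $k>d$. As in
\cite{BVW}, the MS energy is the finite part (FP) of an analytic
continuation,
\begin{equation}\label{defMS}
E(z)=\frac12\sum_n\omega_n^{1-2z},\qquad
\MS(\mu)={\rm FP}_{z=0}\;\mu^{2z}E(z).
\end{equation}

For imaginary $t$, the real variable $\xi$ is the Euclidean frequency. The
metric becomes complex, but $L(\xi)$ is sectorial and
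$Y(\tau,\xi)=\Tr e^{-\tau L(\xi)}$ exists. The effective energy is
\begin{equation}\label{defEF}
\begin{split}
\zeta(s)&=\frac1{\Gamma(s)}\int_0^\infty d\tau\,\tau^{s-1}
\int\frac{d\xi}{2\pi}\,Y(\tau,\xi),\\
\EF(\mu)&=-\tfrac12\zeta'(0)-\zeta(0)\ln\mu .
\end{split}
\end{equation}
Integrals without limits run over the real line.

We need the small $\tau$ expansion of $Y$ uniformly in $\xi$. Appendix A
proves that, for all $J,k\ge0$,
\begin{equation}\label{exp}
\partial_\eta^k\Bigl[Y\Bigl(\tau,\frac{\eta}{\sqrt\tau}\Bigr)
-\sum_{j<J}\tau^{\frac{j-d}2}\,b_j(\eta)\Bigr]
=O\bigl(\tau^{\frac{J-d}2}e^{-c\eta^2}\bigr),\qquad 0<\tau\le1,
\end{equation}
while $\partial_\xi^kY=O(e^{-c\tau(1+\xi^2)})$ for $\tau\ge1$. The $b_j$ and
their derivatives have Gaussian decay, and they are integrals of local
densities over $\Sigma$ and its boundary. Moreover
\begin{equation}\label{A}
A[\cL]\equiv\int\frac{d\eta}{2\pi}\,b_D(\eta)
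\end{equation}
is the usual covariant heat kernel coefficient of order $\tau^0$
\cite{BG}, per unit time and with its wall terms. We write $A[\cL;\sigma]$
when a function $\sigma$ is inserted in the trace.

The link between (\ref{defMS}) and (\ref{defEF}) is the following identity.
It holds for even $q>D$, and both sides converge absolutely:
\begin{equation}\label{key}
-\int_0^\infty\frac{d\tau}{\tau}\,\partial_\xi^q\,Y(\tau,\xi)
=\sum_n\partial_\xi^q\ln(\xi^2+\omega_n^2).
\end{equation}
To prove it, put $L'=\partial_\xi L$ and define, for $\lambda\ge0$,
\[
U(\lambda)=-\int_0^\infty\frac{d\tau}{\tau}\,e^{-\lambda\tau}\partial_\xi^qY,
\qquad
T(\lambda)=\Tr\partial_\xi^{q-1}\bigl[L'(L+\lambda)^{-1}\bigr].
\]
Let $Q=(L_0+\xi^2+\lambda)^{1/2}$. The Hermitian part of $L+\lambda$ is at
least $cQ^2$, so $Q(L+\lambda)^{-1}Q$ is uniformly bounded. So are $L'Q^{-1}$
and $L''$. Each term of the operator in $\partial_\lambda^kT$ is therefore a
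product of bounded operators and $q+2k$ factors $Q^{-1}$. By H\"older's
inequality its trace norm is at most $C\,\Tr Q^{-q-2k}$. Thus $T$ is well
defined and smooth, and like $U$ it vanishes as $\lambda\to\infty$. For
$p>d$, cyclicity of the trace gives
\[
\partial_\lambda^pT=(-1)^{p-1}(p-1)!\;\partial_\xi^q\,\Tr(L+\lambda)^{-p}
=\partial_\lambda^pU .
\]
So $U-T$ is a polynomial in $\lambda$ that vanishes at infinity, and
$U(0)=T(0)$. By (\ref{res}), the diagonal blocks of $(\xi-{\cal H})^{-1}$ are
$L^{-1}(\xi W+G)$ and $\xi L^{-1}W$, whose sum is $L^{-1}L'$. Hence
$T(0)=\Tr\partial_\xi^{q-1}(\xi-{\cal H})^{-1}$, which is the right-hand side
of (\ref{key}).

Both energies can now be read off from one function of two variables,
\begin{equation}\label{M}
M(s,z)=-\frac12\int_0^\infty d\tau\,\tau^{s-1}
\int\frac{d\xi}{2\pi}\,|\xi|^{-2z}\,Y(\tau,\xi).
\end{equation}
The inner integral is continued beyond $\re z<\frac12$, with at most simple
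poles at $z=\frac12,\frac32,\dots$, by the formula ($q$ even)
\begin{equation}\label{parts}
\int d\xi\,|\xi|^{-2z}F=
\frac{1}{(1-2z)(2-2z)\cdots(q-2z)}\int d\xi\,|\xi|^{q-2z}\,\partial_\xi^qF .
\end{equation}
By (\ref{exp}) the $\tau$ integral then converges for $\re(s+z)>D/2$.
Splitting it at $\tau=1$, we find
\begin{equation}\label{poles}
\begin{split}
M(s,z)&=-\frac12\sum_{j<J}\frac{B_j(z)}{s+z+\frac{j-D}2}+M_J(s,z),\\
B_j(z)&=\int\frac{d\eta}{2\pi}\,|\eta|^{-2z}\,b_j(\eta),
\end{split}
\end{equation}
where $M_J$ is analytic for $\re(s+z)>(D-J)/2$, apart from the poles in $z$
just mentioned.

On the line $z=0$ we have the definition (\ref{defEF}). On the line $s=0$,
take $D<2\,\re z<q+1$ and use (\ref{parts}) and (\ref{key}). The sum and the
integral may be interchanged, because the $n$th term of (\ref{key}) is
$O((\xi^2+\omega_n^2)^{-q/2})$. After scaling, each term is the continuation
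by (\ref{parts}) of
\[
\int d\xi\,|\xi|^{-2z}\ln(1+\xi^2)=\frac{2\pi}{(1-2z)\cos\pi z},
\qquad\tfrac12<\re z<\tfrac32 .
\]
Therefore
\begin{equation}\label{lines}
M(s,0)=-\frac12\Gamma(s)\,\zeta(s),\qquad
M(0,z)=\frac{E(z)}{(1-2z)\cos\pi z}.
\end{equation}
In particular $E(z)$ is meromorphic, with at most simple poles at
$z=(D-j)/2$. The residues are the values there of
$(z-\frac12)\cos(\pi z)B_j(z)$. This extends the continuation of \cite{SZ} to
space-times with walls.

The two methods approach the origin of the $(s,z)$ plane along different
lines, and the origin lies on the pole $s+z=0$. Near it,
$M=-B_D(z)/2(s+z)$ plus an analytic function, whose value at the origin we
call $M_*$. The first of eqs.~(\ref{lines}) gives $\zeta(0)=A$ and
$M_*=-\frac12\zeta'(0)+\frac{\gamma}{2}A$, where $A=A[\cL]$. The second gives
\[
E(z)=-\frac{A}{2z}+A-\frac12B_D'(0)+M_*+O(z).
\]
We eliminate $M_*$ and use $\psi(\frac12)=-\gamma-2\ln2$. The outcome is our
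main result. {\it For every cavity of the above class, both energies change by
$-A[\cL]\ln(\mu'/\mu)$ under $\mu\to\mu'$, and}
\begin{equation}\label{main}
\MS(\mu)=\EF(\mu)+(1-\ln2)\,A[\cL]+\Delta ,
\end{equation}
{\it where $\Delta$ is the local quantity}
\begin{equation}\label{Delta}
\begin{split}
\Delta&=\frac12\int\frac{d\eta}{2\pi}\,b_D(\eta)
\bigl[\ln\eta^2-\psi(\tfrac12)\bigr]\\
&=\frac12\int_0^\infty\frac{dv}{v}
\left\{\frac{A[\cL]}{\sqrt{1+v}}-A[\cL+v\,\partial_t^2]\right\}.
\end{split}
\end{equation}
The second form follows from
$\ln\eta^2-\psi(\frac12)=\int_0^\infty[(1+v)^{-1/2}-e^{-v\eta^2}]\,dv/v$,
since adding $v\partial_t^2$ to $\cL$ multiplies $b_D$ by $e^{-v\eta^2}$.

The operator $\cL+v\partial_t^2$ is a wave operator for the metric
(\ref{metric}) with $N^2$ replaced by $N^2/(1+vN^2)$. So $\Delta$ is computed
from the ordinary anomaly coefficient, with no knowledge of the spectrum. It
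vanishes for odd $D$ when there are no walls. It also vanishes when $N=1$ and
$a=\Phi=0$, because then $b_D\propto e^{-\eta^2}$. This last case gives back
the results of \cite{Alb,BVW}.

The term $\Delta$ is not a peculiarity of the regulator (\ref{defMS}). Let
$\chi$ be analytic and rapidly decreasing in a sector around the positive
axis, with $\chi(x)=1+O(|x|^\alpha)$ for some $\alpha>0$. Examples are
$e^{-x}$ and $e^{-x^2}$. Its Mellin transform
$\tilde\chi(w)=1/w+\ln c_\chi+O(w)$ decays exponentially in $|\im w|$, as one
sees by rotating the contour. We also need a bound on $E(z)$. By
(\ref{parts}) and (\ref{poles}), $M(0,z)$ is bounded in any half-strip
$x_0\le\re z\le x_1$, $\im z\ge1$. By (\ref{lines}) it is
$O(e^{-\pi\,\im z})$ on the right edge if $x_1>D/2$. The
Phragm\'en--Lindel\"of theorem then shows that
\[
M(0,z)\,\exp\Bigl[-\frac{i\pi(z-x_0)^2}{2(x_1-x_0)}\Bigr]
\]
is bounded in the half-strip. Taking $x_0$ very negative, and using complex
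conjugation, we get $E(z)=O(e^{\delta|\im z|})$ in any fixed strip, for every
$\delta>0$. We may thus move the contour of
$\frac1{2\pi i}\int\tilde\chi(w)\Lambda^wE(w/2)\,dw$ to the left of $w=0$, and
obtain
\begin{equation}\label{cut}
\frac12\sum_n\omega_n\,\chi\Bigl(\frac{\omega_n}{\Lambda}\Bigr)
=\sum_{j<D}c_j\Lambda^{D-j}+\MS(c_\chi\Lambda)+o(1),
\qquad\Lambda\to\infty,
\end{equation}
with local $c_j$. All these cutoffs lead to the same $\Delta$.

No further discrepancy arises at temperature $1/\beta$. Define
$F_{\rm eff}$ by (\ref{defEF}), with $\int d\xi/2\pi$ replaced by
$\beta^{-1}$ times the sum over $\xi\in(2\pi/\beta)\mathbb{Z}$. Poisson
summation turns this into $\sum_k\int e^{ik\beta\xi}\,d\xi/2\pi$, and the term
$k=0$ gives $\EF$. After $q$ integrations by parts the other terms are
$O(|k|^{-q}\tau^{(q-D)/2})$, so we may set $s=0$ in their $\tau$ integral and
apply (\ref{key}). The Fourier transform of $\ln(\xi^2+\omega^2)$ at $x\ne0$
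is $-e^{-\omega|x|}/|x|$. Summing over $k$, we have
\begin{equation}\label{thermal}
F_{\rm eff}=\EF+\frac1\beta\sum_n\ln\bigl(1-e^{-\beta\omega_n}\bigr).
\end{equation}
This is the relation proposed in \cite{FZ}, obtained here directly on the
complex metric. Its vacuum term is $\EF$, which by (\ref{main}) is in general
not the mode sum.

We now put $\Delta$ in a form suited to calculation. Pass to the optical
metric $\bar h=h/N^2$ by
\begin{equation}\label{optical}
\begin{split}
\bar L(\xi)&=N^{\frac{D+2}2}L(\xi)N^{-\frac{D-2}2}=\xi^2+H(\xi),\\
H(\xi)&=-(\bar\nabla-\xi a)^2+2\xi\Phi+\Phi^2+\bar V ,
\end{split}
\end{equation}
which defines $\bar V$ and the new boundary condition. The operators
$\cL^{(u)}=N^{-u(D+2)/2}\bar\cL N^{u(D-2)/2}$, $0\le u\le1$, all have the same
frequencies. Their heat traces obey
$\partial_uY=-2\tau\partial_\tau\Tr[\ln N\,e^{-\tau L^{(u)}}]$. Hence $A$ is
independent of $u$ and $\partial_u\EF=-A[\cL^{(u)};\ln N]$, just as in the
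static case \cite{Dowker}.

It remains to find $\Delta$ for $\bar\cL$. Let $\bar\cL_u$ correspond to
$\bar L_u(\xi)=\xi^2+H(u\xi)$. It is obtained by multiplying $a$ and $\Phi$ by
$u$ at fixed $\bar V+\Phi^2$, so $\bar\cL_0$ is ultrastatic. For $1+v=u^{-2}$
we have $\bar L(\xi)+v\xi^2=\bar L_u(\xi/u)$, and so
$A[\bar\cL+v\partial_t^2]=uA[\bar\cL_u]$. A change of variable in
(\ref{Delta}) gives, in any dimension,
\begin{equation}\label{two}
\Delta=\int_0^1du\;A[\cL^{(u)};\ln N]
+\int_0^1du\;\frac{A[\cL]-A[\bar\cL_u]}{1-u^2}.
\end{equation}
The first integral, which we call $\Delta_N$, is due to the redshift. The
second is due to the rotation and the electrostatic potential.

The second integral is elementary. Use an orthonormal frame made of
$\partial_t$ and vectors orthogonal to it. The curvature, field strength,
potential and extrinsic curvature of $\bar\cL_u$, and their covariant
derivatives, are then polynomials in $u$. Each $u$ comes with a factor $da$ or
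$\Phi$, of dimension one. Thus $A[\bar\cL_u]$ is a polynomial in $u$, of degree
at most $D$ in the bulk and $D-1$ on the wall. It is even, by $t\to-t$. For
$D=2,3$ this gives at once
\begin{equation}\label{D23}
\Delta=\Delta_N+A[\cL]-A[\bar\cL_0].
\end{equation}
For $D=4$ we must add one third of the coefficient of $u^4$. This comes only
from the bulk density \cite{BG}
\begin{equation}\label{a4}
\frac1{16\pi^2}\,{\rm tr}\Bigl[\frac{{\rm Riem}^2-{\rm Ric}^2}{180}
+\frac12\Bigl(\frac{\cal R}{6}-V\Bigr)^2
+\frac{F_{\mu\nu}F^{\mu\nu}}{12}\Bigr],
\end{equation}
where we omit total derivatives, which are of degree two in $u$. Let
$\varpi^2=\frac18(da)_{ij}(da)^{ij}$ be the squared vorticity in the optical
metric. The leading terms in $u$ are ${\rm Riem}^2=44u^4\varpi^4$,
${\rm Ric}^2=12u^4\varpi^4$, ${\cal R}=2u^2\varpi^2$, $V=-u^2\Phi^2$ and
$F_{\mu\nu}F^{\mu\nu}=8u^4\varpi^2\Phi^2$. Hence {\it in four dimensions}
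\begin{equation}\label{D4}
\begin{split}
\Delta={}&\Delta_N+A[\cL]-A[\bar\cL_0]\\
&+\frac1{16\pi^2}\int_\Sigma\sqrt{\bar h}\;{\rm tr}
\Bigl[\frac7{90}\varpi^4+\frac13\varpi^2\Phi^2+\frac16\Phi^4\Bigr].
\end{split}
\end{equation}
Only coefficients tabulated in \cite{BG} appear here. For a charged field of
mass $m$ on a flat torus, with constant $\Phi^2=-\varrho^2$, eq.~(\ref{D4})
gives $\varrho^2(m^2-\varrho^2/3)/8\pi^2$ per unit volume. This is the known
expression for the multiplicative anomaly \cite{Mult}.

Next we show that $\Delta$ cannot be absorbed by covariant renormalization.
Take an ultrastatic cavity with a rotational symmetry, and describe it in a
frame of angular velocity $\Omega$, small enough for the new $\partial_t$ to
be timelike. The space-time, the wall and the vacuum state are unchanged. If
the original modes have frequencies $\omega$ and angular momenta $k$, the new
frequencies are $\omega-\Omega k$, and
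\begin{equation}\label{Yrot}
Y(\tau,\xi)=\sum e^{-\tau[\omega^2+(\xi-i\Omega k)^2]} .
\end{equation}
The integral of each term over $\xi$ is independent of $\Omega$. So is $\EF$,
and so is any covariant counterterm per unit time. Any dependence of $\MS$ on
$\Omega$ is therefore due to $\Delta$, and no such counterterm can cancel it.

The first example is a conformal scalar on the unit sphere $S^3$, with the
rotation along the Hopf fibres. Here $N^2=1-\Omega^2$ is constant and
$A[\cL]=0$, so $\Delta_N=0$ and $\mu$ drops out. The optical metric is a
squashed sphere of volume $2\pi^2/N^4$, with Ricci eigenvalues
$(4N^2-2,\,4N^2-2,\,2)$. Also $\varpi^2=\Omega^2$ and $\bar V=N^2$. For
$\bar\cL_0$ the bracket in (\ref{a4}) equals
$(\frac8{45}+\frac1{18})\Omega^4=\frac7{30}\Omega^4$, and (\ref{D4}) gives
\begin{equation}\label{S3}
\Delta=-\frac{7\,\Omega^4}{360\,(1-\Omega^2)^2}.
\end{equation}
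This can be checked from the spectrum. The frequencies are $n-\Omega k$, with
$k=1-n,3-n,\dots,n-1$, each of multiplicity $n$. Thus
\[
\sum e^{-\epsilon(n-\Omega k)}=\frac1{8\sinh\epsilon\Omega}
\Bigl[\sinh^{-2}\frac{\epsilon(1-\Omega)}2
-\sinh^{-2}\frac{\epsilon(1+\Omega)}2\Bigr].
\]
By (\ref{cut}), $\MS$ is $-\frac12$ times the coefficient of $\epsilon$, which
gives $\frac1{240}+\Delta$ with $\Delta$ as in (\ref{S3}). While
$\EF=\frac1{240}$ for all $\Omega$, the mode sum changes sign and tends to
$-\infty$ as $|\Omega|\to1$.

The second example is in Minkowski space-time: a massless field inside a
Dirichlet ball of radius $R$. Appendix B gives
\begin{equation}\label{ball}
\Delta=\frac{4\,\Omega^2R}{945\,\pi}+O(\Omega^4R^3).
\end{equation}
Taken literally, the mode sum would give the vacuum an angular momentum
$-\partial\MS/\partial\Omega\simeq-8\Omega R/(945\pi)$, and it would make the
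Casimir pressure depend on the frame. Both effects are artifacts of damping
the co-rotating frequency. By contrast, for a massless field on a rotating
ring with a Dirichlet cut \cite{Ring}, eq.~(\ref{D23}) gives $\Delta=0$. The
rotational energy found there is not an artifact of this kind.

Finally, eq.~(\ref{main}) shows how to make the two methods agree. Under
$V\to V+m^2$, the coefficient $b_D$ becomes $\sum_k(-m^2)^kb_{D-2k}/k!$. Hence
$\MS-\EF$ is a polynomial in $m^2$ of degree at most $D/2$. It cancels in any
Pauli--Villars combination with $\sum_ic_im_i^{2k}=0$ for $0\le k\le D/2$. It
also cancels under the renormalization condition that subtracts all terms of
the large mass expansion which do not vanish as $m\to\infty$ \cite{BMM}.

Our proofs do not cover edges, horizons, ergoregions or fields with spin.
Within the class treated, the conclusion is as follows. Mode summation always
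has the covariant scale dependence, and its finite part becomes the covariant
one, up to a fixed rescaling of $\mu$, when the local term (\ref{Delta}) is
subtracted.

\bigskip
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\begin{center}{\large\bf Appendix A}\end{center}

We prove (\ref{exp}), with a smooth function $\sigma$ inserted in the trace.
Expansions of this type go back to Seeley \cite{Seeley}. The multiparameter
version stated in \cite{Vertman} does not include a term like $\xi G$, so we
give a direct argument. It uses scaling and the exponential weights of Combes
and Thomas \cite{CT}.

Put $\epsilon=\sqrt\tau$ and
$P=\epsilon^2L(\eta/\epsilon)=\epsilon^2L_0+\epsilon\eta G+\eta^2W$. We allow
$|\im\eta|\le1$ and write $\eta_0=\re\eta$. Everything will be analytic in
$\eta$, so the derivatives in (\ref{exp}) follow from Cauchy's estimate. With
lengths measured in units of $\epsilon$, the quadratic form of $P$ obeys
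\begin{equation}\label{form}
\begin{split}
\re(\varphi,P\varphi)&\ge
c\bigl(\|\nabla\varphi\|^2+\eta_0^2\|\varphi\|^2\bigr)-C\|\varphi\|^2,\\
|(\varphi,P\varphi)|&\le
C\bigl(\|\nabla\varphi\|^2+(1+\eta_0^2)\|\varphi\|^2\bigr),
\end{split}
\end{equation}
uniformly in $\epsilon\le1$. Indeed $(\varphi,G\varphi)$ is imaginary, and the
Robin term is of lower order. The same bounds hold for $e^{\rho}Pe^{-\rho}$
when $|\nabla\rho|\le1$, since this adds only lower order terms.

The numerical ranges of all these operators lie in a sector with vertex
$c\eta_0^2/2-C-1$ and a fixed half-angle below $\pi/2$. Let ${\cal C}$ be the
positively oriented boundary of a slightly wider sector. Let $H^1$ be the form
domain and $H^{-1}$ its dual. By the Lax--Milgram lemma,
$(P-\lambda)^{-1}:H^{-1}\to H^1$ is uniformly bounded on ${\cal C}$, with any
of the weights $e^\rho$. For $p>d$ we write
\begin{equation}\label{contour}
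e^{-P}=-\frac{(p-1)!}{2\pi i}\int_{\cal C}d\lambda\,
e^{-\lambda}(P-\lambda)^{-p},\qquad
\int_{\cal C}|e^{-\lambda}d\lambda|=O(e^{-c\eta_0^2}).
\end{equation}

Let $g$ be a bounded function supported in the unit ball about a point $y_0$,
and use the weights $e^{\alpha|y-y_0|}$, $0\le\alpha\le1$. The inclusion of
$H^1$ with weight $\alpha$ into $L^2$ with a smaller weight is in the Schatten
class of order $p$. To see this, apply Weyl's law in each unit cell and sum the
exponentially decreasing norms. Lowering $\alpha$ slightly at each factor, we
find that $(P-\lambda)^{-p}g$ has uniformly bounded trace norm, even as a map
into $L^2$ with weight $\alpha=\frac12$. This has two consequences.

(i) Suppose that $P$ acts on a fixed space or half-space, and that its
coefficients depend smoothly on a parameter, with derivatives of polynomial
growth in $y$ and $\eta$. Each derivative of a resolvent inserts a factor
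$-(P-\lambda)^{-1}\partial P$, which is bounded on $H^1$ at the cost of an
arbitrarily small loss of weight. So $\Tr g\,e^{-P}$ is smooth in the
parameter. Its derivatives are $O(e^{-c\eta_0^2})$, with constants polynomial
in $|y_0|$.

(ii) Suppose that two such operators $P$ and $\tilde P$, possibly on different
spaces, agree within a distance $r$ of $y_0$. Take a cutoff $\Theta$ supported
there and equal to one within distance $r-1$. Then
\[
(P-\lambda)^{-1}\Theta-\Theta(\tilde P-\lambda)^{-1}
=(P-\lambda)^{-1}[\Theta,P](\tilde P-\lambda)^{-1}.
\]
The commutator is supported where the weight is exponentially large. Hence
$\Tr g\,e^{-P}-\Tr g\,e^{-\tilde P}=O(e^{-cr-c\eta_0^2})$. The derivatives in
(i) gain the same factor $e^{-cr}$.

By a partition of unity we may take $\sigma$ supported in one chart. Absorb
the volume density into the field, and extend $\sigma$ and the coefficients
smoothly to $\mathbb{R}^d$, preserving (\ref{form}). Call the resulting
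operator $\tilde P$. Choose a smooth $\vartheta$ supported in the unit ball,
with integral one, and write
\[
\sigma(x)=\epsilon^{-d}\int d^dx_0\;g_{x_0}(x),\qquad
g_{x_0}(x)=\sigma(x)\,\vartheta\Bigl(\frac{x-x_0}{\epsilon}\Bigr).
\]
By (ii), with $r$ of order $1/\epsilon$, we may replace $\Sigma$ by the
half-space $x^d>0$, with an error $O(e^{-c/\epsilon-c\eta_0^2})$. There
\begin{equation}\label{split}
\begin{split}
\epsilon^d\,\Tr\sigma e^{-P}={}&\int_{x_0^d>0}d^dx_0\;\Tr g_{x_0}e^{-\tilde P}\\
&+\epsilon\int d^{d-1}x_0'\int dr
\Bigl\{\Tr g_{x_0}e^{-P}-1_{r>0}\,\Tr g_{x_0}e^{-\tilde P}\Bigr\},
\end{split}
\end{equation}
with $x_0=(x_0',\epsilon r)$ in the second line. For an interior chart only
the first integral appears, taken over $\mathbb{R}^d$.

In the first line set $x=x_0+\epsilon y$, and in the second set
$x=(x_0',0)+\epsilon y$. The domains are then independent of $\epsilon$. The
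coefficients are smooth in $\epsilon\in[0,1]$, with derivatives of polynomial
growth in $y$. By (i) the integrands are smooth down to $\epsilon=0$. The
braces vanish for $r<-1$. By (ii) they decay exponentially as $r\to\infty$,
together with their $\epsilon$ derivatives. Taylor's formula in $\epsilon$ now
gives (\ref{exp}). Each Taylor coefficient depends on finitely many
derivatives of the background at $x_0$ or $(x_0',0)$, which proves locality.
By (i), the expansion is also smooth in any further parameters.

To identify (\ref{A}), multiply $a$ and $\Phi$ by a complex number $\kappa$.
The bounds (\ref{form}) hold near the disc $|\kappa|\le1$, since
$N^{-2}-(\re\kappa)^2|a|^2>0$ there, and the $b_j$ are analytic in $\kappa$.
For imaginary $\kappa$ and $t$ the metric is Riemannian. Poisson summation
then identifies $\int b_j\,d\eta/2\pi$ with the heat kernel coefficients of
$S^1\times\Sigma$ per unit length. The covariant expressions for these are
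polynomials in $\kappa$, so the equality persists at $\kappa=1$. The same
argument applies to $\cL+v\partial_t^2$.

For $\tau\ge1$ we use $L_0>0$. In a narrow strip around the real $\xi$ axis,
$L(\xi)$ is uniformly sectorial, with Hermitian part at least
$c[L_0+(\re\xi)^2]$. So $e^{-L/2}=L^{-p}\cdot L^pe^{-L/2}$ has bounded trace
norm, and $\|e^{-(\tau-1/2)L}\|\le e^{-c\tau[1+(\re\xi)^2]}$. Cauchy's estimate
gives the bound stated after (\ref{exp}).

\bigskip
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\begin{center}{\large\bf Appendix B}\end{center}

We derive (\ref{ball}), with $R=1$. The quantity $\Delta$ is smooth and even
in $\Omega$, and it vanishes at $\Omega=0$. The term of order $\Omega^2$ in
(\ref{Yrot}) is
$\Omega^2\tau\,(1-2\eta^2)e^{-\eta^2}\sum k^2e^{-\tau\omega^2}$. To find $b_4$
we need the coefficient of $\tau^{-1/2}$ in the last sum. It equals $\sqrt\pi$
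times the residue at $s=\frac12$ of
\[
Z(s)=\sum k^2\omega^{-2s}
=\frac23\sum_{\nu=\frac12,\frac32,\dots}\nu\Bigl(\nu^2-\frac14\Bigr)
\sum_n j_{\nu,n}^{-2s},
\]
where $j_{\nu,n}$ are the zeros of the Bessel function $J_\nu$. Since
$\int(1-2\eta^2)e^{-\eta^2}d\eta=0$ and
$\int(1-2\eta^2)e^{-\eta^2}\ln|\eta|\,d\eta=-\sqrt\pi$, eq.~(\ref{Delta})
gives
\begin{equation}\label{DZ}
\Delta=-\frac{\Omega^2}{2}\,{\rm Res}_{s=1/2}\,Z(s)+O(\Omega^4).
\end{equation}

Near $s=\frac12$, the uniform expansion of the Bessel functions yields
\cite{BEK}
\[
\sum_nj_{\nu,n}^{-2s}=\sum_{i=-1}^{3}g_i(s)\,\nu^{-2s-i}+O(\nu^{-2\re s-4}),
\]
with an analytic remainder. Here $g_0=-\frac14$,
\[
g_{-1}=\frac{\Gamma(s-\frac12)}{4\sqrt\pi\,\Gamma(s+1)},\qquad
g_i=-\sum_r x_{i,r}\,\frac{\Gamma(s+\frac r2)}{\Gamma(s)\Gamma(\frac r2)}
\quad(i\ge1),
\]
and $D_i(y)=\sum_rx_{i,r}y^r$ are the polynomials in the Debye expansion of
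$\ln I_\nu$. We need only
\[
D_1=\frac y8-\frac{5y^3}{24},\qquad
D_3=\frac{25y^3}{384}-\frac{531y^5}{640}+\frac{221y^7}{128}
-\frac{1105y^9}{1152},
\]
which give $g_1(\frac12)=7/(24\pi)$ and $g_3(\frac12)=263/(4032\pi)$.

The sums over $\nu$ are Hurwitz functions $\zeta_H(\,\cdot\,,\frac12)$. Three
terms have a pole at $s=\frac12$. For $i=-1$ the pole is that of $g_{-1}$,
with residue $1/(2\pi)$, multiplied by
$\frac23[\zeta_H(-3,\frac12)-\frac14\zeta_H(-1,\frac12)]=-\frac{17}{1440}$.
For $i=1$ and $i=3$ it is that of $\zeta_H(2s,\frac12)$, with residue
$\frac12$. Altogether
\begin{equation}
{\rm Res}_{s=1/2}\,Z(s)
=\frac1\pi\Bigl(-\frac{17}{2880}-\frac7{288}+\frac{263}{12096}\Bigr)
=-\frac8{945\,\pi},
\end{equation}
and (\ref{DZ}) gives (\ref{ball}).

As a check on the wall terms, one can expand (\ref{D4}) to order $\Omega^2$,
using the Dirichlet coefficient of \cite{BG}. In units of $\Omega^2/\pi$ one
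finds $\Delta_N=-\frac{23}{378}$ and
$A[\cL]-A[\bar\cL_0]=\frac1{105}+\frac1{18}$. The term $\frac1{105}$ comes from
the cube of the traceless extrinsic curvature. The term $\frac1{18}$ comes from
the amount $\Omega^2/3$ by which $\bar V$ exceeds the conformal coupling of the
ultrastatic metric. The sum is again $\frac4{945}$.

\end{document}
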